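\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Singular equivariant asymptotics and the trace formula}
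\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper relates the spectrum of an invariant elliptic operator to the periodic orbits of the reduced Hamiltonian flow when the symplectic reduction is singular. Let $M$ be a closed Riemannian manifold, $G$ a compact Lie group of isometries, and $Q$ an invariant elliptic operator of order one with principal symbol $q$, for instance $\sqrt\Delta$. Write $\mathrm{mult}_\chi(\lambda_j)$ for the multiplicity of an irreducible character $\chi$ in the eigenspace of $Q$ with eigenvalue $\lambda_j$. The sums to be studied are
\[
\TT_\chi(\lambda)=\sum_j \mathrm{mult}_\chi(\lambda_j)\int_\R e^{it(\lambda-\lambda_j)}\rho(t)\,dt,\qquad \lambda\to+\infty,
\]
where $\rho\in C_c^\infty(\R)$. For trivial $G$ they are described by the trace formula of Gutzwiller, Colin de Verdi\`ere, Chazarain, and Duistermaat--Guillemin \cite{Gu,CdV,Ch,DG}. In general they are governed by the periods of the flow induced by $q$ on $\Sigma=(\J^{-1}(0)\cap\{q=1\})/G$, where $\J:T^*M\to\g^*$ is the moment map \cite{Do}. Guillemin--Uribe \cite{GU} and Cassanas \cite{Ca} proved trace formulae for regular reductions. If there are singular orbits, $\TT_\chi(\lambda)$ is an oscillatory integral whose phase is in general not of Morse--Bott type. By a partial desingularization, Ramacher \cite{R1,R2} determined its leading term, with a remainder estimate, for $\rho$ supported near $0$. At non-zero periods, Weich \cite{We} and Sandoval \cite{Sa} admit singular orbits, but under hypotheses which make the ordinary stationary phase theorem or the clean composition calculus applicable. These methods break down already at an elliptic closed geodesic fixed by a circle action, and no small invariant perturbation restores them.

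We shall prove the Duistermaat--Guillemin formula for arbitrary compact group actions, under a hypothesis that involves only the flow on the singular space $\Sigma$. Call a period $T$ \emph{clean} if the flow at time $T$ displaces every point of $\Sigma$ by at least a fixed multiple of its distance to the fixed point set $F_T$. On a manifold this is the condition of Bott used in \cite{DG}. Here $F_T$ may be singular, and it may lie entirely in the singular strata of $\Sigma$. Our main result, Theorem \ref{thm:main}, states that for $\rho$ supported near a clean period
\[
\TT_\chi(\lambda)\sim e^{iT\lambda}\Big(\frac\lambda{2\pi}\Big)^{\frac{d-1}2}\sum_{k=0}^\infty a_k\lambda^{-k/2},\qquad d=\dim F_T,
\]
without logarithmic terms, and it computes $a_0$ as a convergent integral over the top strata of $F_T$. In the directions normal to a singular stratum, the classical weight $|\det(1-P)|^{-1/2}$ of the Poincar\'e map $P$ is replaced by a trace in the oscillator representation. For diagonalizable $P$, this trace is the Molien series of a module of covariants of the isotropy group, evaluated at $P$. We also show that for a generic invariant metric every period is clean, so that the formula then describes all singularities of the equivariant wave trace. The period $T=0$ is trivially clean and is not excluded, but our concern is with the other periods.

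As in \cite{BH,R1}, the proof blows up the critical set along its most singular stratum and proceeds by induction on the isotropy groups. The critical set is now not known in advance. It is controlled by a gradient inequality that survives each step, which is the first fundamental theorem. The second one shows that no step creates a logarithm. Its proof passes to a maximal torus and uses partial fractions, devices familiar from the residue formula of Jeffrey--Kirwan \cite{JK}.

\section{Compact group actions and the reduced flow}

Let the compact Lie group $G$, connected or not, act isometrically on the closed $n$-dimensional manifold $M$. Let $Q$ be a self-adjoint classical pseudodifferential operator of order one with principal symbol $q>0$, commuting with the action $(gf)(x)=f(g^{-1}x)$. Functions and half-densities are identified by means of the Riemannian volume. Haar measures have mass one, and $C$ stands for various constants. An induction on a compact Lie group means an induction on its dimension, and then on the number of its components.

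Let $\theta$ be the Liouville form on $T^*M$, $\omega=d\theta$, and $\J_X=\theta(\tilde X)$, where $\tilde X$ is the vector field generated by $X\in\g$. The flow $\Phi_t$ of the Hamiltonian vector field $H_q$ commutes with $G$ and preserves $\theta$, and $\theta(H_q)=q$. We put
\[
\Omega=\J^{-1}(0)\cap\{q=1\},\qquad \Sigma=\Omega/G,\qquad \tilde F_T=\{z\in\Omega:\Phi_Tz\in Gz\},\qquad F_T=\tilde F_T/G,
\]
and call $T$ a \emph{period} if $F_T\neq\emptyset$. The orbit types stratify $\Sigma$ into smooth manifolds preserved by the flow \cite{SL}. Fix an invariant Riemannian metric on $T^*M$. A period $T$ is \emph{clean} if
\begin{equation}\label{eq:clean}
\dist(z,\tilde F_T)\le C\dist(\Phi_Tz,Gz)\qquad\text{for all }z\in\Omega .
\end{equation}
Both sides are distances in $\Sigma$. If $\Sigma$ has a single stratum, Bott's condition clearly implies \eqref{eq:clean}. The converse follows from the next lemma, a version with parameters of a fact known in optimization \cite{RB}.

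\begin{lemma}\label{lem:EB}
Let $\Gamma_s$ be a smooth family of maps between Euclidean spaces with $\Gamma_{s_0}(0)=0$, and assume that $\dist(w,\Gamma_s^{-1}(0))\le C|\Gamma_s(w)|$ for $(s,w)$ near $(s_0,0)$. Put $L=\ker d\Gamma_{s_0}(0)$. Then, near $0$, the sets $\Gamma_s^{-1}(0)$ are the graphs of a smooth family of maps $L\to L^\perp$, and $\Gamma_{s_0}^{-1}(0)$ is tangent to $L$ at $0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the range of $d\Gamma_{s_0}(0)$. By the implicit function theorem, the sets $\{\Pi\Gamma_s=0\}$ are such graphs. Let $w$ lie on one of them, and let $w'$ be a nearest zero of $\Gamma_s$. The Lipschitz constant of $(1-\Pi)\Gamma_s$ is arbitrarily small near $(s_0,0)$, so that
\[
|w-w'|\le C|(1-\Pi)(\Gamma_s(w)-\Gamma_s(w'))|\le\tfrac12|w-w'|.
\]
Hence $w=w'$.
\end{proof}

Since the moment map is not a submersion, $|\J|$ does not bound the distance to its zero level linearly. To find a substitute, call a point $z$ of a Hamiltonian $G$-manifold with invariant metric \emph{$\eps$-null} if
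\[
|\J_X(z)|\le\eps\,(|\tilde X(z)|+\eps|X|)\qquad\text{for all }X\in\g .
\]
On compact sets $|d\J_X|\le C|\tilde X|$. By Taylor's formula, a point at distance $O(\eps)$ from an $\eps$-null point is therefore $O(\eps)$-null.

\begin{lemma}\label{lem:null}
Every $z_0\in\J^{-1}(0)$ has a neighborhood in which $\dist(z,\J^{-1}(0))\le C\eps$ for all $\eps\geq0$ and all $\eps$-null points $z$.
\end{lemma}

\begin{proof}
We use induction on $H=G_{z_0}$, and may assume $\eps\le1$. By the local normal form \cite{SL}, the manifold is a neighborhood of $G/H$ in $G\times_H(\m^*\times V)$, where $\g=\mathfrak h\oplus\m$ and $V$ is a unitary $H$-module with quadratic moment map $\J^V$, and $\J[1,\eta,v]=\eta+\J^V(v)$. Let $[1,\eta,v]$ be $\eps$-null. Taking $X\in\m$ gives $|\eta|\le C\eps$. Thus $[1,0,v]$, and with it $v\in V$, is $C\eps$-null.

We can discard $V^H$ and suppose $v\ne0$. Then $v/|v|$ is $\eps'$-null with $\eps'=C\eps/|v|$, and we claim that its distance to the zero set of $\J^V$ is $O(\eps')$. Near the zeros of $\J^V$ on the unit sphere this holds by induction. On the rest of the sphere $\eps'$ is bounded from below, while the distance is at most $1$. Multiplication by $|v|$ finishes the proof.
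\end{proof}

\begin{lemma}\label{lem:time}
Let $T$ be clean and $z_0\in\tilde F_T$. For $z\in\Omega$ near $z_0$ and $t$ near $T$,
\[
|t-T|+\dist(z,\tilde F_T)\le C\dist(\Phi_tz,Gz).
\]
In particular, $T$ is an isolated period.
\end{lemma}

\begin{proof}
The covector $\theta_{z_0}$ is $G_{z_0}$-invariant and annihilates $\g z_0$. By the slice theorem there is an invariant function $f$ with $df=\theta$ along $Gz_0$. The function $f\circ\Phi_T-f$ vanishes on $\tilde F_T$, and its differential vanishes at $z_0$. It is therefore $o(\delta)$ as $z\to z_0$, where $\delta=\dist(z,\tilde F_T)$. Put $\eps=\dist(\Phi_tz,Gz)$. Since $|f(\Phi_tz)-f(z)|\le C\eps$, and $H_qf=1$ on $Gz_0$, we get $|t-T|\le C\eps+o(\delta)$. On the other hand, $\delta\le C(\eps+|t-T|)$ by \eqref{eq:clean}. This gives the inequality, and the last statement follows because $\Omega$ is compact.
\end{proof}

Finally, let $z_0\in\tilde F_T$ and $H=G_{z_0}$. Choose $g_0$ with $\Phi_Tz_0=g_0z_0$, and note that $g_0$ normalizes $H$. The subspace $\I=\g z_0\oplus\R H_q$ of $T_{z_0}T^*M$ is isotropic, and the symplectic $H$-module $V=\I^\omega/\I$ splits as $V=V^H\oplus W$. The differential of $g_0^{-1}\Phi_T$ induces the \emph{Poincar\'e map}
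\[
P=P_0\oplus P_W\in\mathrm{Sp}(V^H)\times\mathrm{Sp}(W).
\]
Here $P_0$ is the usual linearized Poincar\'e map of the flow on the stratum through $Gz_0$, and $P_W$ describes the flow on the normal cone $(\J^W)^{-1}(0)/H$ of that stratum.

\section{The desingularization process}\label{sec:des}

Both the group and the phase will change during the iteration, so we need a class of integrals that is stable under it. Let $K$ be a compact Lie group, $\vartheta$ an automorphism of $K$ preserving a bi-invariant metric, and $N,N'$ Riemannian $K$-manifolds. The proper map
\[
\varpi:K\times N\times N'\to N\times N\times N',\qquad (g,z,y)\mapsto(gz,z,y),
\]
intertwines the actions $k\cdot(g,z,y)=(\vartheta(k)gk^{-1},kz,ky)$ and $k\cdot(z',z,y)=(\vartheta(k)z',kz,ky)$. Let $\B$ be an invariant open subset of the target, and $\Psi_s$ a family of invariant real functions on $\B$, smooth in a finite-dimensional parameter $s$. Put
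\[
\NN=\varpi^{-1}(\B),\qquad \psi_s=\Psi_s\circ\varpi,\qquad \F_s=\varpi(\Crit\psi_s).
\]
For $m\in\NN$, let $\norm{d\psi_s(m)}$ be the norm of the restriction of $d\Psi_s$ to the range of $d\varpi_m$. Equivalently, it is the least $\eps$ with $|d\psi_s(v)|\le\eps|d\varpi(v)|$ for all $v\in T_m\NN$. For fixed $m$ it is continuous in $s$.

Given $p_0\in\F_{s_0}$, we call the family \emph{clean at $(s_0,p_0)$} if the following conditions hold for $s$ near $s_0$ and $p=(z',z,y)$ near $p_0$, with a fixed constant $C$.
\begin{enumerate}
\item[(I)] $\Psi_s(p)=0$ if $p\in\F_s$.
\item[(II)] $\dist(k\cdot p,p)\le C\dist(kz,z)$ if $p\in\F_s$ and $k\in K$.
\item[(III)] $\dist(p,\F_s)\le C\norm{d\psi_s(m)}$ if $p=\varpi(m)$.
\end{enumerate}
By (III), $\dist(p_0,\F_s)\to0$ as $s\to s_0$, so the notion is not affected by shrinking $\B$. In this section and the next we fix a point $p_0=(g_0z_0,z_0,y_0)\in\F_{s_0}$ at which the family is clean.

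\subsection*{Reduction}
By (II), the group $H=K_{z_0}$ fixes $p_0$. Hence it fixes $y_0$, and $\vartheta'(h)=g_0^{-1}\vartheta(h)g_0$ is an automorphism of $H$. Identify a slice through $z_0$ with a ball in an orthogonal $H$-module $E$, and a neighborhood of $y_0$ with a ball in $T_{y_0}N'$. Write $\mathfrak k=\mathfrak h\oplus\m$ and $E'=\m\oplus T_{y_0}N'$, where $H$ acts on $\m$ by $\Ad\circ\vartheta'$. The substitution $g=g_0\exp(Y)h$ shows that the restriction of $\psi_s$ to $\{z\in E\}$ is the phase $\psi_s'$ belonging to $H,\vartheta',E,E'$ and the invariant functions
\[
\Psi'_s(e',e,(Y,y))=\Psi_s(g_0\exp(Y)e',e,y).
\]
By invariance, $\Crit\psi_s'=\Crit\psi_s\cap\{z\in E\}$. Averaging the amplitude over $K$ turns an integral with phase $\psi_s$, supported over a small neighborhood of $K\cdot p_0$, into one with phase $\psi'_s$.

The new family is clean at $(s_0,0)$. Conditions (I) and (II) are clear. For (III), write a tangent vector of $\NN$ at a point of $\{z\in E\}$ as $v=v'+\tilde X$, with $v'$ tangent to $\{z\in E\}$ and $X\in\m$. The middle component of $d\varpi(v)$ shows that $|X|\le C|d\varpi(v)|$. Thus $|d\varpi(v')|\le C|d\varpi(v)|$, and since $d\psi_s(v)=d\psi_s(v')$ we get $\norm{d\psi_s}\le C\norm{d\psi'_s}$. Moreover, a point of $\F_s$ at distance $\delta$ from $\{z\in E\}$ is moved into this set by an element of $K$ at distance $O(\delta)$ from the identity. This proves (III).

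Since $H$ acts trivially on $E^H$, we may also regard $E^H$ as a part of $E'$. Renaming $H$ as $K$, we can thus assume that $N=E$ and $N'=E'$ are orthogonal $K$-modules, that $E^K=0$, and that $p_0=0$. The number $\dim N+\dim N'$ has not changed.

\subsection*{The center}
The fixed points of $K$ in $E\times E\times E'$ form the subspace $E'^K$.

\begin{lemma}\label{lem:center}
After a change of coordinates in $E'^K$, smooth in $s$, the following holds near $(s_0,0)$. The set $\F_s\cap E'^K$ is a linear subspace $L$ independent of $s$, on which $\Psi_s$ vanishes to second order, and $L$ is the kernel of the Hessian of $\Psi_{s_0}|_{E'^K}$ at $0$.
\end{lemma}

\begin{proof}
Let $f_s=\Psi_s|_{E'^K}$. By invariance, $d\Psi_s(w)$ annihilates $(E'^K)^\perp$ for $w\in E'^K$. This has three consequences. First, $\F_s\cap E'^K=\Crit f_s$. Second, $\norm{d\psi_s(g,w)}\le|df_s(w)|$. Third, if $(g,w+v)$ is critical and $v\perp E'^K$, then $|df_s(w)|\le C|v|^2$.

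Let $\eps=|df_s(w)|$ be small. By (III) there is a critical point $(g,w_1+v)$ with $|w_1-w|+|v|\le C\eps$, and then $|df_s(w_1)|\le C\eps^2\le\eps/2$. Repeating this step, we obtain a sequence that converges to a critical point of $f_s$, whence $\dist(w,\Crit f_s)\le C|df_s(w)|$. Now apply Lemma \ref{lem:EB} to $df_s$, straighten the resulting graphs, and use (I).
\end{proof}

Consequently, if a family is clean at $(s,p)$, the points of $\F_s$ near $K\cdot p$ having the orbit type of $p$ form, modulo $K$, a manifold of some dimension $d(s,p)$. This manifold persists, with the same dimension, when $s$ is varied slightly. We put
\[
c(s,p)=\dim N+\dim N'-d(s,p),
\]
which is the codimension of the corresponding stratum of $\Crit\psi_s$. In particular, $c=c(s_0,p_0)$ is the dimension of the complement $L^\perp$ of $L$ in $E\oplus E'$.

\subsection*{Monoidal transformation}
We blow up along $K\times L$ by dilating all of $E\oplus E'$ about a variable point $u\in L$. The \emph{weak transform}
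\[
\tilde\Psi_{s,u,r}(p)=r^{-2}\Psi_s(u+rp),\qquad \tilde\psi_{s,u,r}(g,x)=r^{-2}\psi_s(g,u+rx),
\]
extends smoothly to $r=0$ by Lemma \ref{lem:center}. On any given ball it is a family of the kind considered above, with parameter $(s,u,r)$ near $(s_0,0,0)$. For $r=0$ it is a quadratic form whose kernel contains $L$. We write $\tilde\F_{s,u,r}=\varpi(\Crit\tilde\psi_{s,u,r})$.

Suppose $c>0$. For $x=u'+v\in L\oplus L^\perp$ put $\beta(x)=\beta_1(u')\beta_2(|v|)$, where $\beta_1$ and $\beta_2$ are smooth, supported in the unit ball and in $[1,2]$, respectively, and $\int\beta_1\,du'=\int\beta_2(r)\,dr/r=1$. For an amplitude $a_s$ supported close to $K\times\{0\}$, a change of variables gives
\begin{equation}\label{eq:blow}
\int_K\int e^{i\lambda\psi_s}a_s\,dx\,dg=\int_L\int_0^1r^{c-1}J(s,u,r;\lambda r^2)\,dr\,du,
\end{equation}
where
\begin{equation}\label{eq:J}
J(s,u,r;\nu)=\int_K\int e^{i\nu\tilde\psi_{s,u,r}(g,x)}a_s(g,u+rx)\beta(x)\,dx\,dg
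\end{equation}
vanishes unless $u$ and $r$ are small.

\section{Phase analysis of the weak transform. The first fundamental theorem}

The next theorem allows us to repeat the process with the integrals \eqref{eq:J}, and it guarantees that the process ends.

\begin{theorem}\label{thm:1}
The weak transform is clean at $((s_0,0,0),p)$ for every $p\in\tilde\F_{s_0,0,0}$. If $p\notin L$, the isotropy group of $p$ is a proper subgroup of $K$, and $c((s_0,0,0),p)<c$. Any lower bound for the function $c(\cdot,\cdot)$ of the given family holds for the weak transform as well.
\end{theorem}

\begin{proof}
For $r\neq0$ we have
\[
\tilde\F_{s,u,r}=r^{-1}(\F_s-u),\qquad \|d\tilde\psi_{s,u,r}(g,x)\|=|r|^{-1}\norm{d\psi_s(g,u+rx)},
\]
so that (I)--(III) hold with the same constant. Now fix $s$, $u$, and $m=(g,x)$, and let $r\to0$. The right side of (III) converges, and limits of critical points are critical. Hence (III) holds for $r=0$. If $m$ is critical for $r=0$, the right side tends to zero, so that $\varpi(m)$ is a limit of points of $\tilde\F_{s,u,r}$ with $r\ne0$. Therefore (I) and (II) pass to the limit too.

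A point of $\tilde\F_{s_0,0,0}$ fixed by $K$ lies in the kernel of the Hessian of $\Psi_{s_0}|_{E'^K}$, which is $L$. If $p\notin L$, the points $tp+u'$ with $t>0$ and $u'\in L$ belong to $\tilde\F_{s_0,0,0}$, have the same isotropy group, and lie on distinct orbits. Thus $d((s_0,0,0),p)>\dim L$. The last assertion is obvious for $r\ne0$, and it follows for $r=0$ because strata persist when the parameter is varied.
\end{proof}

\section{Phase analysis of the weak transform. The second fundamental theorem}

We now examine the weak transform at $r=0$. Fix $s$ and $u$, and write $\psi^0(g,v)=\tilde\psi_{s,u,0}(g,v)$ for $v=(e,y)\in L^\perp$. We shall only use that $\psi^0(g,v)=\Psi^0(ge,e,y)$ for an invariant real quadratic form $\Psi^0$.

\begin{theorem}\label{thm:2}
Let $p(g,v)$ be a polynomial in $v$ with coefficients in $C^\infty(K)$. Then
\[
\mathcal G(\lambda)=\int_K\int_{L^\perp}e^{i\lambda\psi^0(g,v)-|v|^2}p(g,v)\,dv\,dg
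\]
has a complete asymptotic expansion as $\lambda\to+\infty$ in integral powers of $\lambda^{-1/k}$ for some integer $k\geq1$.
\end{theorem}

\begin{proof}
We may assume $p$ to be supported near some $g_1\in K$. Let $\mathfrak l$ be the Lie algebra of the group $\{k\in K:\vartheta(k)g_1=g_1k\}$. It is the fixed space of the orthogonal map $\Ad(g_1^{-1})\,d\vartheta$, so that
\[
K\times\mathfrak l\to K,\qquad (k,X)\mapsto\vartheta(k)g_1e^Xk^{-1},
\]
is a submersion at $(1,0)$. We lift the integral along this map and substitute $kv$ for $v$, which removes $k$ from the exponent. Weyl's integration formula for $\mathfrak l$, whose Jacobian is a polynomial, reduces the integral in the same way to the Lie algebra $\mathfrak t\subset\mathfrak l$ of a maximal torus. Thus $\mathcal G$ is a finite sum of integrals
\begin{equation}\label{eq:torus}
\int_{\mathfrak t}b(X)\int_{L^\perp}e^{i\lambda\psi^0(g_1e^X,v)-|v|^2}p(v)\,dv\,dX
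\end{equation}
with $b\in C_c^\infty(\mathfrak t)$ and monomials $p$.

Decompose $L^\perp$ into the fixed space of the torus and its other real isotypic components. Each of these is a Hermitian space on which $e^X$ acts by a scalar $\zeta=e^{i\alpha(X)}$, $\alpha\ne0$. The form $\Psi^0(g_1e',e,y)$ is invariant under the diagonal action of the torus. Hence $\psi^0(g_1e^X,\cdot)$ is block diagonal. Its block on the fixed space does not depend on $X$, and the other blocks are Hermitian matrices $A_\alpha+\zeta B_\alpha+\zeta^{-1}B_\alpha^*$. The inner integral in \eqref{eq:torus} is therefore an algebraic function of $\lambda$ times a product, over $\alpha$, of polynomials in $\lambda,\zeta,\zeta^{-1}$ divided by powers of
\[
\det\big(1-i\lambda(A_\alpha+\zeta B_\alpha+\zeta^{-1}B_\alpha^*)\big).
\]

Factor these determinants over the field of convergent Puiseux series in $1/\lambda$. The roots $\zeta_l$ are meromorphic in $\eps=\lambda^{-1/k}$ for some $k$. The determinants do not vanish for $|\zeta|=1$ and real $\lambda$, so that $|\zeta_l(\eps)|\neq1$ for small $\eps>0$. By a partition of unity, let $b$ be supported near a point $X_0$. If $\zeta_l(0)\ne e^{i\alpha(X_0)}$, then $(\zeta-\zeta_l)^{-1}$ is smooth in $(X,\eps)$. Otherwise it is a smooth multiple of $(\alpha(X)-\sigma_l(\eps))^{-1}$, where $\zeta_l=e^{i\sigma_l}$ with $\sigma_l$ analytic, and $\mathrm{Im}\,\sigma_l(\eps)$ has a fixed non-zero sign for small $\eps>0$. It remains to expand integrals
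\[
\int_{\mathfrak t}\frac{b(X,\eps)\,dX}{\prod_l\ell_l(X)^{k_l}},\qquad \ell_l=\alpha_l-\sigma_l(\eps),
\]
with $b$ smooth and compactly supported.

If the $\alpha_l$ are linearly dependent, there is an identity $1=\sum c_l\ell_l$ or $1=\sum_{l\ne l_0}c_l\ell_l/\ell_{l_0}$, with coefficients meromorphic in $\eps$. Multiplying by it sufficiently often, we obtain a sum of terms each of which lacks one of the $\ell_l$ in its denominator. So we can assume the $\alpha_l$ to be independent, and take them as coordinates $X_l$. Now $(X_l-\sigma_l)^{-k_l}$ is a constant multiple of $\int_0^\infty t^{k_l-1}e^{\mp it(X_l-\sigma_l)}dt$ for $\pm\mathrm{Im}\,\sigma_l>0$. Since the Fourier transform of $b$ decays rapidly, the integral is a smooth function of $\eps$ and of the $\sigma_l$ in their closed half-planes. Taylor's formula in $\eps$ gives the assertion.
\end{proof}

\section{Asymptotics for the integrals $I_s(\lambda)$}

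We return to the general setting of Section \ref{sec:des}, and consider
\[
I_s(\lambda)=\int_\NN e^{i\lambda\psi_s}a_s ,
\]
where the smooth densities $a_s$ are supported in a fixed compact set and may depend on further parameters. A function of $\lambda$ and some parameters will be called \emph{classical} if it has a locally uniform expansion $\sum_{k\geq0}A_k\lambda^{-k/2}$, with smooth coefficients, that can be differentiated in the parameters. The last property is automatic for our integrals, by interpolation, since all their derivatives grow at most polynomially.

Suppose that $\psi^0(g,v)$ is quadratic in $v$, that $\mathrm{Im}\,\psi^0\geq0$, and that its differential in $(g,v)$ does not vanish for $v\ne0$. Then $\int_K\int e^{i\psi^0}a(g)\,dv\,dg$ exists as an oscillatory integral, that is, as the limit obtained by inserting dilates of any cut-off function. It depends continuously on $\psi^0$ and $a$. This follows by integration by parts; see \cite[Theorem 7.8.2]{Ho}, with $|v|v$ as the fiber variable. The individual forms $\psi^0(g,\cdot)$ are allowed to be degenerate.

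The following is a simple case of the singular asymptotics lemma of Br\"uning--Seeley \cite{BS}.

\begin{lemma}\label{lem:SAL}
Let $c\geq1$ be an integer, and let $J(r;\nu)$ be smooth on $[0,1]\times[0,\infty)$ and classical in $\nu$. Denote by $J_l(\nu)$ its $l$-th Taylor coefficient at $r=0$, and by $\kappa_l$ the coefficient of $\nu^{-(c+l)/2}$ in $J_l$. Then
\[
\int_0^1r^{c-1}J(r;\lambda r^2)\,dr\sim\sum_{k\geq0}A_k\lambda^{-k/2}+\tfrac12\log\lambda\sum_{l\geq0}\kappa_l\lambda^{-(c+l)/2},
\]
with smooth dependence on any further parameters.
\end{lemma}

\begin{proof}
Write $J=\sum_{l<l_0}r^lJ_l(\nu)+r^{l_0}R(r;\nu)$. The $l$-th term contributes
\begin{equation}\label{eq:lth}
\lambda^{-(c+l)/2}\int_0^{\sqrt\lambda}t^{c+l-1}J_l(t^2)\,dt,
\end{equation}
into which we insert the expansion of $J_l$. Further, $R=\sum_{k<l_0}R_k(r)\nu^{-k/2}+O(\nu^{-l_0/2})$ for all $\nu>0$. The last term therefore contributes a polynomial in $\lambda^{-1/2}$, up to an error $O(\lambda^{-l_0/2})$.
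\end{proof}

\begin{theorem}\label{thm:3}
Let the family be clean at $(s_0,p)$ for all $p\in\F_{s_0}$. Then $I_s(\lambda)$ is classical for $s$ in a neighborhood of $s_0$ that depends on the amplitude only through its support. Assume in addition that $c(s,p)\geq j$ throughout. Then the following holds.
\begin{enumerate}
\item[(a)] $I_s(\lambda)=O(\lambda^{-j/2})$. There are complex measures $\mathsf M_s$ of locally bounded total variation, carried by $\{p\in\F_s:c(s,p)=j\}/K$, such that for invariant $f\in C^\infty(\B)$ the coefficient of $\lambda^{-j/2}$ for the amplitude $(f\circ\varpi)a_s$ is $\int f\,d\mathsf M_s$.
\item[(b)] If $c(s_0,p_0)=j$, a small neighborhood of $K\cdot p_0$ contributes only the powers $\lambda^{-j/2-k}$, $k=0,1,2,\dots$. There, in the coordinates of Lemma \ref{lem:center},
\begin{equation}\label{eq:lead}
d\mathsf M_s=\Big(\int_K\int_{L^\perp}e^{i\tilde\psi_{s,u,0}(g,v)}a_s(g,u)\,dv\,dg\Big)du,
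\end{equation}
and the phase in \eqref{eq:lead} has no critical points with $v\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Regions without critical points contribute $O(\lambda^{-\infty})$. By an invariant partition of unity we may thus work near the orbit of a point $p_0\in\F_{s_0}$, and we use induction on its isotropy group. After the reduction, this group is $K$. If $c=0$, the phase vanishes identically and there is nothing to prove. Otherwise we use \eqref{eq:blow}. Since $\supp\beta$ is compact and does not meet $L$, Theorem \ref{thm:1} and the induction hypothesis apply to all integrals with phase $\tilde\psi_{s,u,r}$ and amplitude supported in $K\times\supp\beta$. In particular $J$ is classical, so that Lemma \ref{lem:SAL} applies. We have to show that $\kappa_l=0$ for $l<l_0$, with $l_0$ arbitrary.

Fix $s$ and $u$. For a homogeneous polynomial $p(g,v)$ of degree $\delta$ in $v\in L^\perp$, put
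\[
G_p(r;\nu)=\int_K\int e^{i\nu\psi^0(g,v)-r^2|v|^2}p(g,v)\beta(x)\,dx\,dg .
\]
This function is classical by induction. The Gaussian integral of Theorem \ref{thm:2} equals
\[
\mathcal G(\lambda)=\int_0^\infty r^{c+\delta-1}G_p(r;\lambda r^2)\,dr.
\]
The range $r\geq1$ gives a classical function, because the amplitude, multiplied by any power of $r$, is smooth in the parameter $1/r\in[0,1]$. To the range $r\le1$ we apply Lemma \ref{lem:SAL}, with $c+\delta$ in place of $c$. By Theorem \ref{thm:2} no logarithm can result. Hence
\begin{equation}\label{eq:van}
\text{the coefficient of $\nu^{-(c+\delta)/2}$ in $G_p(0;\nu)$ vanishes.}
\end{equation}

Now expand the integrand of \eqref{eq:J} in powers of $r$. The coefficient of $r^l$ is a finite sum of terms $\nu^ke^{i\nu\psi^0}p_{lk}(g,x)\beta(x)$, where $p_{lk}$ is a homogeneous polynomial of degree $l+2k\le3l$ in $x$. Choose $\beta_1$ such that its moments of orders $1,\dots,3l_0$ vanish. For $l<l_0$ we can then replace $p_{lk}$ by its restriction to $L^\perp$, and obtain
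\[
J_l(\nu)=\sum_k\nu^kG_{p_{lk}}(0;\nu).
\]
By \eqref{eq:van}, $\kappa_l=0$. Thus $I_s$ is classical.

We turn to (a) and (b). By Theorem \ref{thm:1}, the weak transform inherits the lower bound $j$. Suppose first that $c>j$. By induction $\nu^{j/2}J$ is bounded, and \eqref{eq:blow} gives
\[
\lim_{\lambda\to\infty}\lambda^{j/2}I_s(\lambda)=\int_L\int_0^1r^{c-1-j}\lim_{\nu\to\infty}\nu^{j/2}J(s,u,r;\nu)\,dr\,du
\]
by dominated convergence. We obtain $\mathsf M_s$ by pushing the measures of the weak transform forward along $p\mapsto u+rp$, and integrating them against $r^{c-1-j}dr\,du$. It has the stated properties.

If $c=j$, Theorem \ref{thm:1} shows that $\tilde\F_{s_0,0,0}=L$. So $J$ decays rapidly in $\nu$, and only the terms \eqref{eq:lth} remain, with upper limit $\infty$. For odd $l$ they vanish, since $p_{lk}$ is odd in $v$. The term $l=0$ is the oscillatory integral \eqref{eq:lead}.
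\end{proof}

\section{The equivariant wave trace}

Let $T$ be a clean period, and let $\rho$ be supported sufficiently close to $T$. If $U(t,x',x)$ is the kernel of $e^{-itQ}$, then
\[
\TT_\chi(\lambda)=\int_\R\int_G\int_M\rho(t)e^{it\lambda}\chi(g)\,U(t,gx,x)\,dx\,dg\,dt .
\]
We use that $U$ is a classical Fourier integral operator associated with the flow. Its principal symbol is the canonical half-density times a Maslov factor and $e^{-i\gamma}$, where $\gamma$ is the integral of the subprincipal symbol of $Q$ along the trajectory from time $0$ to time $t$; see \cite{DG} and \cite[Section 29.1]{Ho}.

\subsection*{The phase function}
For $z=(x,\xi)$ write $\Phi_tz=(x^t,\xi^t)$. Following Laptev--Safarov--Vassiliev \cite{LSV}, consider the $G$-invariant function
\[
\phi(t,x',x,\xi)=\langle\xi^t,w\rangle+\tfrac\kappa2\,q(z)|w|^2,\qquad w=\exp_{x^t}^{-1}x'.
\]
Since $\Phi_t$ preserves $\theta$, we have $d\phi=\xi^t\,dx'-\xi\,dx-q\,dt$ at $w=0$. There, in normal coordinates, $\partial_\xi\partial_{x'}\phi=\partial_\xi\xi^t-\kappa q\,\partial_\xi x^t$. This matrix is invertible for $\kappa=i$, because the columns of $(\partial_\xi x^t,\partial_\xi\xi^t)$ span a Lagrangian subspace. At a given point it is therefore invertible for all but finitely many real $\kappa$. For such a $\kappa$, the function $\phi$ is a real non-degenerate phase for $U$ over an invariant conic open set.

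We decompose $U$ accordingly and substitute $\lambda\xi$ for $\xi$. Integration by parts in $t$ confines $q(z)$ to a compact subset of $(0,\infty)$. Modulo $O(\lambda^{-\infty})$, the function $\TT_\chi(\lambda)$ becomes a finite sum of integrals
\begin{equation}\label{eq:osc}
e^{iT\lambda}\lambda^n\int_{G\times T^*M\times\R}e^{i\lambda\psi}a(\lambda),\qquad \psi(g,z,t)=\phi(t,gx,x,\xi)+t-T,
\end{equation}
where $a(\lambda)$ has fixed compact support and an expansion in powers of $1/\lambda$. This is the situation of Section \ref{sec:des}, with $K=G$, $\vartheta=\mathrm{id}$, $N=T^*M$, $N'=\R$, and no parameter.

\begin{proposition}\label{prop:clean}
On its domain, the phase $\psi$ has $\F=\{(\Phi_Tz,z,T):z\in\tilde F_T\}$, and it is clean at each point of this set.
\end{proposition}

\begin{proof}
Let $\eps=\norm{d\psi(g,z,t)}$, so that all first derivatives of $\psi$ are $O(\eps)$. The $\xi$-derivatives give $w=O(\eps)$. Hence the covector $z'=(gx,\partial_{x'}\phi)$ is at distance $O(\eps)$ from $\Phi_tz$. The $x$-derivatives then give $\dist(z',gz)=O(\eps)$, and the $t$-derivative gives $q(z)=1+O(\eps)$. The derivative of $\psi$ along $\exp(sX)g$ is $\J_X(z')$, so that by the definition of $\eps$
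\[
|\J_X(z')|\le\eps|\tilde X(gz)|.
\]
Thus $z'$, $gz$, and $z$ are $O(\eps)$-null.

The same formulae show that $\eps=0$ if and only if $z\in\Omega$ and $\Phi_tz=gz$. As $T$ is isolated, this determines $\F$, and (I) and (II) follow at once. Near $\F$, Lemma \ref{lem:null} and homogeneity provide a point $z_1\in\Omega$ at distance $O(\eps)$ from $z$. Then $\dist(\Phi_tz_1,Gz_1)=O(\eps)$, and Lemma \ref{lem:time} yields (III).
\end{proof}

By Lemma \ref{lem:center}, $F_T$ meets each stratum of $\Sigma$ in a disjoint union of smooth manifolds. Let $d$ be the largest of their dimensions, and $\Reg F_T$ the union of those of dimension $d$. Theorem \ref{thm:3} applies to \eqref{eq:osc} with $j=2n+1-d$. If $e^{-itQ}$ is composed with an invariant classical pseudodifferential operator of order zero with principal symbol $f$, the leading amplitude is multiplied by $f$. The leading term of the trace is then
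\begin{equation}\label{eq:M}
e^{iT\lambda}\Big(\frac\lambda{2\pi}\Big)^{\frac{d-1}2}\int_{\Reg F_T}f\,d\mathsf M
\end{equation}
for a finite complex measure $\mathsf M$, which we now compute.

\subsection*{The leading coefficient}
Let $Gz_0\in\Reg F_T$, and let $H$, $g_0$, and $P=P_0\oplus P_W$ be as in Section 2. The space $\ker(1-P_0)$ carries a canonical density \cite[Section 4]{DG}. Its value on a basis $v$ is
\[
\big|\det(v,v')\big/\det(v^*,(1-P_0)v')\big|^{1/2},
\]
where $(v,v')$ is a basis of $V^H$ and $\omega(v_k,v^*_l)=\delta_{kl}$. We shall see that $\ker(1-P_0)$ is the tangent space of $\Reg F_T$ modulo the flow direction. Together with $|dt|$, we thus obtain a density $d\mu$ on $\Reg F_T$.

Next, choose an $H$-invariant compatible complex structure on $W$, that is, one given by $b+i\eta$ in suitable linear canonical coordinates $(b,\eta)$. The oscillator representation of $W$ can be realized on the Fock space, a completion of $\bigoplus_kS^kW$ \cite{Fo}. Let $H$ act there by symmetric powers, let $\mathsf N$ be the operator equal to $k$ on $S^kW$, and let $\hat P_W$ be a metaplectic operator covering $P_W$. We define
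\begin{equation}\label{eq:Theta}
\Theta_\chi=\lim_{\tau\uparrow1}\int_H\chi(g_0h)\tr\big(h^{-1}\hat P_W\,\tau^{\mathsf N}\big)\,dh .
\end{equation}

\begin{proposition}\label{prop:lead}
The limit \eqref{eq:Theta} exists, also with any smooth function in place of $\chi$, and
\[
d\mathsf M=\rho(T)\,e^{i\pi\sigma/4}e^{-i\gamma}\,\Theta_\chi\,d\mu .
\]
Here $\sigma$ is an integer independent of $\chi$. It is locally constant if $g_0$ and $\hat P_W$ are chosen continuously.
\end{proposition}

\begin{proof}
Write $z_0=(x_0,\xi_0)$. Since $\xi_0$ is conormal to $Gx_0$, the point $\exp_{x_0}(\delta\xi_0)$ has isotropy group $H$ for small $\delta>0$. Conjugation by $e^{-i\delta\sqrt\Delta}$ transports $\mathsf M$, $P$, and $\gamma$ along the geodesic flow, by \eqref{eq:M} and Egorov's theorem. We may therefore assume that $G_{x_0}=H$.

Let $\Phi_sz_0=(x^s,\xi^s)$. For small $s$, identify the $H$-modules $\ker\xi^s\cap(\g x^s)^\perp$ with a fixed module $B$, and introduce the coordinates
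\begin{equation}\label{eq:coord}
\m\times\R\times B\ni(Y,s,b)\longmapsto\exp(Y)\exp_{x^s}b .
\end{equation}
Then $\exp(Y)\Phi_sz_0$ is the covector $ds$ at $(Y,s,0)$. Thus $\I$ consists of the translations in $y=(Y,s)$, and $V=T^*B$. As a slice through $z_0$ we take the covectors over $\{Y=0\}$.

In the oscillatory integral for $U(T+t,g_0x',x)$, taken as a kernel with respect to Lebesgue measure in these coordinates, replace the phase by its quadratic part and the amplitude by its leading value at the point corresponding to $z_0$. Call the result $\K(t,x',x)$. By the description of the principal symbol, $\K(0,\cdot,\cdot)$ is the kernel of a unitary operator $\hat R$. Up to $e^{-i\gamma}$ and an eighth root of unity, $\hat R$ is a metaplectic operator covering $R=d(g_0^{-1}\Phi_T)$. Since $H_q=\partial_s$ at $z_0$, the linearized canonical relation gives $(\partial_t+\partial_{s'})\K=0$.

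In \eqref{eq:lead} we have $g=g_0\exp(Y)h$, $x=(0,s,b)$, and hence $x'=(Y,s,hb)$. The flow direction belongs to $L$ and accounts for the factor $|dt|$ in $d\mu$, so that we can set $s=0$. The normalizing constant of $dY$ in the Haar measure cancels against the integration over the orbit $G/H$. Apart from the factor $\rho(T)$, the integral \eqref{eq:lead} is therefore
\begin{equation}\label{eq:red}
\int_H\chi(g_0h)\int_B\K'(hb,b)\,db\,dh,\qquad \K'(b',b)=\int_\I\K(0,(y,b'),(0,b))\,dy,
\end{equation}
with the integration over the remaining directions of $L$ left out.

Now $R$ preserves $\I$ and acts on it with determinant $\pm1$. After a Fourier transformation in $y$, the operator $\hat R$ thus maps the fibers $L^2(B)$ unitarily onto each other, and $\K'$ is its kernel on the fiber over $0$. Moreover, $\K'$ is given by a non-degenerate real quadratic phase for the graph of $P$, with the same constant amplitude as $\K$. Up to $e^{-i\gamma}$ and an eighth root of unity, it is therefore the kernel of $\hat P_0\otimes\hat P_W$ on $L^2(B^H)\otimes L^2(B_1)$, where $B=B^H\oplus B_1$ and $W=T^*B_1$.

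Two such phases differ by a linear change of the fiber variables and by non-degenerate squares, neither of which alters the oscillatory integral \eqref{eq:red}. So we may take a sum of phases for $P_0$ and $P_W$. The critical points in \eqref{eq:red} then correspond to the triples $(h,v,w)$ with
\[
v\in\ker(1-P_0),\qquad P_Ww=hw,\qquad \J^W(w)=0.
\]
By Theorem \ref{thm:3}(b) they all come from $L$. Hence $w=0$, and $L/\R H_q=\ker(1-P_0)$. The integral \eqref{eq:red} now splits into two factors. The first is the Gaussian integral of the classical trace formula \cite[Theorem 4.5]{DG}. It equals $(2\pi)^{-(d-1)/2}$ times the canonical density, up to an eighth root of unity.

The second factor is the oscillatory integral $\int_H\chi(g_0h)\int\hat P_W(hb,b)\,db\,dh$. It does not change if $\hat P_W$ is conjugated by $e^{iA(b)}$ for an invariant quadratic form $A$. We can thus assume that the chosen complex structure is $b+i\eta$ for an invariant inner product on $B_1$. Then $L^2(B_1)$, with its $H$-action, is the Fock space. By Mehler's formula, $\tau^{\mathsf N}$ has a symbol $c_\tau e^{i\phi_\tau(b,\eta)}$ with $\phi_\tau$ quadratic, $\mathrm{Im}\,\phi_\tau\geq0$, and $c_\tau\to1$, $\phi_\tau\to0$ as $\tau\uparrow1$. By the continuity of oscillatory integrals, the limit \eqref{eq:Theta} exists and equals the second factor. This argument applies to any smooth function on $H$.

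None of the roots of unity involves $\chi$, and all constructions can be made continuously in $z_0$ along $\Reg F_T$. The statement on $\sigma$ follows.
\end{proof}

Suppose now that $P_W$ is diagonalizable over $\C$, and write $W=W^e\oplus W^s\oplus W^u$ according to whether the eigenvalues have modulus $=1$, $<1$, or $>1$. Since $P_W$ normalizes the action of the compact group $H$, these spaces are $H$-invariant, and $H$ and $P_W$ generate a relatively compact group on $W^e$. Give $W^e$ a compatible complex structure invariant under this group, and put $\Lambda=W^e\oplus(W^s\otimes\C)$.

\begin{proposition}\label{prop:Molien}
In this situation,
\begin{equation}\label{eq:Molien}
\Theta_\chi=\pm\det(P|_\Lambda)^{1/2}\,\lim_{\tau\uparrow1}\int_H\frac{\chi(g_0h)\,dh}{\det(1-\tau h^{-1}P|_\Lambda)} .
\end{equation}
\end{proposition}

\begin{proof}
The trace in \eqref{eq:Theta} is a product of two factors. The one from $W^e$ is
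\[
\pm\det(P|_{W^e})^{1/2}\big/\det(1-\tau h^{-1}P|_{W^e}).
\]
On $L^2(W^u)$ the metaplectic operator is $f\mapsto\pm\det(P|_{W^u})^{-1/2}f\circ P^{-1}$. As $W^s$ is dual to $W^u$, the other factor converges in $C^\infty(H)$ to
\[
\pm\det(P|_{W^s})^{1/2}\big/\det(1-h^{-1}P|_{W^s}),
\]
which has no zeros. By Proposition \ref{prop:lead}, the first factor thus converges as a distribution on $H$. We may therefore replace the second factor by any family with the same limit in $C^\infty(H)$, and \eqref{eq:Molien} follows.
\end{proof}

If $\pi_\chi$ is the representation with character $\chi$, the coefficient of $\tau^k$ in the integral \eqref{eq:Molien} is the trace of $f\mapsto P\circ f\circ\pi_\chi(g_0)$ on $\mathrm{Hom}_H(\pi_\chi,S^k\Lambda)$. The integral is thus the Molien series of the covariants of type $\pi_\chi|_H$.

\section{Non-degenerate periodic orbits}

Let $T\neq0$. We call a point of $F_T$ \emph{non-degenerate} if $P$ fixes only the vertex of the cone $(\J^V)^{-1}(0)/H$. In other words,
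\[
Pv=hv,\quad h\in H,\quad \J^V(v)=0\qquad\Longrightarrow\qquad v=0 .
\]
Note that $\det(1-h^{-1}P)$ is allowed to vanish for some $h\in H$.

\begin{proposition}\label{prop:nd}
If $T\neq0$ is a period and all points of $F_T$ are non-degenerate, then $F_T$ consists of finitely many periodic orbits, and $T$ is clean.
\end{proposition}

\begin{proof}
For $z_0\in\tilde F_T$, let $Z$ be the compact manifold $\{g\Phi_tz_0:g\in G,\ t\in\R\}$. By compactness, it suffices to show that $\dist(z,Z)\le C\dist(\Phi_Tz,Gz)$ for $z\in\Omega$ near $Z$. Suppose that this fails. Using $G$ and the flow, we find points $z_k=z_0+\delta_kv_k\in\Omega$ in a transversal to $Z$, with $\delta_k\to0$ and $v_k\to v\notin\I$, such that
\[
\Phi_Tz_k=g_0\exp(Y_k)h_kz_k+o(\delta_k),\qquad Y_k=O(\delta_k),\quad h_k\to h\in H.
\]
The equations $\J(z_k)=0$ and $q(z_k)=1$ give $v\in\I^\omega$ at first order, and $\J^V([v])=0$ at second order. The displayed relation gives $P[v]=h[v]$, a contradiction.
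\end{proof}

The next theorem extends the bumpy metric theorem of Abraham and Anosov \cite{An} to orbit spaces. The idea of removing the degeneracies caused by symmetry through a definite conformal perturbation is taken from White \cite{Wh}.

\begin{theorem}\label{thm:bumpy}
For a residual set of functions $u\in C^\infty(M)^G$, all periodic orbits of the reduced flow of $q_u=e^u|\xi|$, and all their iterates, are non-degenerate.
\end{theorem}

\begin{proof}
Radial projection identifies the spaces $\Sigma$ for different $u$. On each stratum $\mathcal S$, the flow $\varphi^u_t$ is the Reeb flow of the form induced by $\theta$, with contact hyperplane $V^H$. The involution $\iota(x,\xi)=(x,-\xi)$ reverses $\theta$, so that its fixed point set $\mathcal S^\iota$ is Legendrian. A periodic orbit preserved by $\iota$ will be called symmetric. It consists of two halves with end points in $\mathcal S^\iota$.

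Consider a periodic orbit with isotropy group $H$, and the underlying geodesic $x(t)$. By the slice theorem, $G_{x(t)}=H$ outside a discrete set of times. Away from these times, $x(t)$ projects to a geodesic in a stratum of $M/G$, whose velocity determines the point of $\Sigma$. Geodesic segments meet in isolated points unless they are tangent. Hence there is a small invariant tube, with coordinates \eqref{eq:coord}, which the geodesic meets only in $\{b=0\}$. It passes through the tube once per primitive period, or once per half if the orbit is symmetric. In the tube $V=T^*B$. Since $\partial_\xi^2q_u$ is positive definite on $B^*$, the component $b(t)$ of a non-zero solution $v(t)\in V$ of the linearized flow does not vanish on any interval.

Replace $u$ by $u+\kappa f$, where $f$ is invariant, supported in the tube, and zero on $\{b=0\}$. To first order in $\kappa$, one passage through the tube displaces the trajectory by a vector $\delta\in V^H$ with
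\[
\omega(\delta,v)=\pm\int df(b(t))\,dt
\]
for all solutions $v(t)\in V^H$. So these vectors $\delta$ span $V^H$. It follows that $(u,p,t)\mapsto(p,\varphi^u_tp)\in\mathcal S\times\mathcal S$ is a submersion at primitive orbits that are not symmetric. Likewise, $(u,p,t)\mapsto\varphi_t^up$, with $p\in\mathcal S^\iota$, is a submersion at halves of primitive symmetric orbits. Locally, finitely many $f$ suffice for this. By Sard's theorem and a countable covering, there is a residual set of $u$ for which these maps, with $u$ fixed, are transversal at all such orbits to the diagonal and to $\mathcal S^\iota$, respectively.

By the implicit function theorem, each transversal orbit has a unique local continuation in $u$ within its stratum and its class, symmetric or not. Countably many of these families cover all transversal orbits. It remains to show that, for one family and one iterate, non-degeneracy holds on an open dense set of $u$. Openness is clear.

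For density, take $f=f_0|b|^2$, where $f_0\geq0$ is an invariant cut-off function in the tube that is positive somewhere on $\{b=0\}$. The orbit is not changed by passing to $u+\kappa f$. The Poincar\'e map $P_\kappa$ of the iterate depends analytically on $\kappa$, and variation of constants gives
\[
\omega(P_\kappa v,\partial_\kappa P_\kappa v)=\pm2\int f_0|b(t)|^2dt\neq0\qquad\text{for }v\ne0 .
\]
The set of $(\kappa,h,v)$ with $|\kappa|\le1$, $|v|=1$, $\J^V(v)=0$, and $P_\kappa v=hv$ is compact and semianalytic, hence a finite union of connected manifolds. Differentiate $P_\kappa v=hv$ along a curve in one of them, and pair the result with $hv$. As $P_\kappa$ and $h$ are symplectic, the terms with $\dot v$ cancel, and
\[
\dot\kappa\;\omega(P_\kappa v,\partial_\kappa P_\kappa v)=\omega(v,h^{-1}\dot h\,v)=\pm2\,\J^V_{h^{-1}\dot h}(v)=0 .
\]
Thus $\kappa$ takes only finitely many values on this set, and the iterate is non-degenerate for all other $\kappa\in[-1,1]$.
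\end{proof}

\section{Statement of the main result}

Collecting the results of the previous sections, we arrive at the trace formula.

\begin{theorem}\label{thm:main}
Let a compact Lie group $G$ act isometrically on a closed Riemannian manifold $M$. Let $Q$ be an invariant, self-adjoint, classical pseudodifferential operator of order one with positive principal symbol, and $\chi$ an irreducible character of $G$.
\begin{enumerate}
\item[(a)] Let $T$ be a clean period of the reduced flow on $\Sigma$, in the sense of \eqref{eq:clean}. Then $T$ is isolated, and the orbit types decompose $F_T$ into smooth manifolds. Let $d$ be the largest of their dimensions, and $\Reg F_T$ the union of those of dimension $d$. For $\rho$ supported sufficiently close to $T$,
\[
\TT_\chi(\lambda)\sim e^{iT\lambda}\Big(\frac\lambda{2\pi}\Big)^{\frac{d-1}2}\sum_{k=0}^\infty a_k\lambda^{-k/2},\qquad\lambda\to+\infty .
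\]
The leading coefficient is the absolutely convergent integral
\[
a_0=\rho(T)\int_{\Reg F_T}e^{i\pi\sigma/4}e^{-i\gamma}\,\Theta_\chi\,d\mu .
\]
Here $d\mu$ is the Duistermaat--Guillemin density of the flow on the stratum, $\gamma$ is the integral of the subprincipal symbol over the orbit, and $\sigma$ is the integer of Proposition \ref{prop:lead}. The weight $\Theta_\chi$ is given by \eqref{eq:Theta}, and by the Molien series \eqref{eq:Molien} where $P_W$ is diagonalizable.
\item[(b)] Let $T\ne0$ be a period for which all orbits $\Gamma\subset F_T$ are non-degenerate, in whatever strata they lie. Then $T$ is clean, $d=1$, $a_k=0$ for odd $k$, and
\[
a_0=\rho(T)\sum_{\Gamma\subset F_T}\frac{T^\#_\Gamma\,e^{i\pi\sigma_\Gamma/4}e^{-i\gamma_\Gamma}}{|\det(1-P_{0,\Gamma})|^{1/2}}\;\Theta_\chi(\Gamma),
\]
where $T_\Gamma^\#$ is the primitive period of $\Gamma$ in $\Sigma$.
\item[(c)] For $Q=\sqrt\Delta$ and a residual set of invariant metrics in each invariant conformal class, the hypothesis of \emph{(b)} holds at every non-zero period.
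\end{enumerate}
\end{theorem}

\begin{proof}
The period $T$ is isolated by Lemma \ref{lem:time}. By Proposition \ref{prop:clean}, Lemma \ref{lem:center} gives the structure of $F_T$, and Theorem \ref{thm:3} applies to each term of the amplitude in \eqref{eq:osc}, with $j=2n+1-d$. Since $n-j/2=(d-1)/2$, this yields the expansion. By \eqref{eq:M}, $a_0$ is the total mass of the finite measure $\mathsf M$, which was computed in Proposition \ref{prop:lead}. This proves (a).

In the situation of (b), Proposition \ref{prop:nd} shows that $T$ is clean and that $F_T=\Reg F_T$ is a finite union of circles. The odd coefficients vanish by Theorem \ref{thm:3}(b). Along each circle the Poincar\'e maps are conjugate, and $d\mu=|\det(1-P_0)|^{-1/2}|dt|$, which gives the formula for $a_0$. Finally, (c) is Theorem \ref{thm:bumpy}.
\end{proof}

\begin{remark}
For orbits with trivial isotropy one has $W=0$ and $\Theta_\chi=\pm\chi(g_0)$, which is the weight known for regular reductions \cite{GU,Ca}. In the classical formula, $\sigma$ is identified with a Maslov index. We have not pursued such an identification here.
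\end{remark}

\begin{remark}
Let $G=S^1$ act effectively on a three-dimensional manifold, let $Q=\sqrt\Delta$, and consider a closed geodesic consisting of fixed points. Then $V=W=T^*\R^2$. The map $P$ is the product of the rotation by the holonomy angle $\beta$ and the monodromy of a scalar Hill equation. Suppose that the latter is elliptic, acting on $b+i\eta$ by $e^{-i\alpha}$ with $\sin\alpha\ne0$. The orbit is then non-degenerate, and for $\chi(h)=h^k$ formula \eqref{eq:Molien} gives
\[
\Theta_\chi=\pm\frac{e^{ik\beta-i|k|\alpha}}{2i\sin\alpha}.
\]
The ordinary stationary phase formula would lead to the integrand $|\det(1-h^{-1}P)|^{-1/2}$, which has non-integrable poles at $h=e^{i(\beta\pm\alpha)}$.
\end{remark}

\begin{remark}
Let $G=S^1$ act by scalars on $\C^2$, and let a metric be given near $(\R/T\mathbb Z)\times\{0\}\subset(\R/T\mathbb Z)\times\C^2$ by $(1-k_1|w_1|^2-k_2|w_2|^2)\,ds^2+|dw|^2$ with $k_1,k_2>0$. Put $\alpha_l=T\sqrt{k_l}$. The central geodesic is non-degenerate if $\sin\alpha_1\sin\alpha_2\sin\frac{\alpha_1+\alpha_2}2\ne0$. The invariants in the symmetric algebra of $\Lambda$ have four quadratic generators and one relation, and for trivial $\chi$ formula \eqref{eq:Molien} gives
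\[
\Theta_\chi=\pm\frac{i\cot\frac{\alpha_1+\alpha_2}2}{4\sin\alpha_1\sin\alpha_2}.
\]
This vanishes for $\alpha_1+\alpha_2=\pi$. Unlike on a manifold, a non-degenerate periodic orbit in a singular stratum can thus be absent from the leading term of the trace of the invariant spectrum.
\end{remark}

\end{document}
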